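\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\mR}{\mathbb R}
\newcommand{\scp}[1]{\langle #1\rangle}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title[Graphs with no $K_5$ minor]{On the Weisfeiler-Leman dimension and schurity of graphs with no $K_5$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coherent configuration of a graph with no $K_5$ minor is schurian and separable. In other words, the $2$-dimensional Weisfeiler-Leman algorithm identifies every such graph and computes the orbits of its automorphism group on pairs of vertices. This confirms the conjecture of Li, Ponomarenko, and Zeman that polyhedral graphs are schurian. It also extends the recent theorem that planar graphs have WL-dimension at most~$2$, and shows that the class of graphs of treewidth at most~$3$ has WL-dimension exactly~$2$. The statement becomes false if $K_5$ is replaced by~$K_7$.
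\end{abstract}

\maketitle

\section{Introduction}

The \emph{WL-dimension} $\dim_{\WL}(X)$ of a graph $X$ is the least $m$ for which the $m$-dimensional Weisfeiler-Leman algorithm distinguishes $X$ from every graph not isomorphic to it. It is unbounded in general~\cite{CFI}, and bounded on every class of graphs with an excluded minor~\cite{Grohe}.

The exact bound is known for few such classes. For planar graphs, Kiefer, Ponomarenko, and Schweitzer~\cite{KPS} obtained the bound~$3$. Building on work of Kiefer and Neuen~\cite{KN1,KN2}, Garc\'ia, Montealegre, R\'ios-Wilson, and Valenzuela~\cite{GMRV} have recently lowered it to~$2$. For graphs of treewidth at most~$3$, the bound given by~\cite{KN1} is~$3$.

The $2$-dimensional algorithm partitions the pairs of vertices of $X$ into the basis relations of a coherent configuration $\WL(X)$. One has $\dim_{\WL}(X)\le 2$ if and only if $\WL(X)$ is separable~\cite{FKV}. The graph is \emph{schurian} if the basis relations are the orbits of $\aut(X)$ on pairs. Li, Ponomarenko, and Zeman~\cite{LPZ} proved that a schurian polyhedral (that is, $3$-connected planar) graph has WL-dimension at most~$2$, and conjectured that all polyhedral graphs are schurian. Reh~\cite{Reh} checked this up to $16$ vertices. The argument of~\cite{GMRV} determines the orbits on the vertices of a polyhedral graph, but bypasses the conjecture. We prove both schurity and separability for a class that contains all planar graphs and all graphs of treewidth at most~$3$.

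\begin{theorem}\label{main}
Let $X$ be a graph with no $K_5$ minor. Then $\WL(X)$ is schurian and separable. In particular, $\dim_{\WL}(X)\le 2$.
\end{theorem}

The bound $2$ is attained by the hexagon. The excluded minor cannot be much larger: in Section~\ref{sec:example} we give a non-schurian graph with no $K_7$ minor, and the Shrikhande graph, which is toroidal and so has no $K_8$ minor, has WL-dimension greater than~$2$. We have not been able to decide whether Theorem~\ref{main} holds with $K_6$ in place of~$K_5$.

For polyhedral graphs we prove more, because the gluing argument for Theorem~\ref{main} requires it.

\begin{theorem}\label{poly}
Every coherent configuration that has the arc set of a polyhedral graph among its relations is schurian and separable.
\end{theorem}

The proofs rest on spherical representations, which were brought into this problem in~\cite{LPZ}. In Section~\ref{sec:rep} we show that every coherent configuration with an injective representation in $\mR^3$ is schurian and separable. This removes the rigidity and faithfulness hypotheses from the criterion in~\cite[Section~4]{LPZ}. In Section~\ref{sec:poly} we obtain such a representation from a matrix of Colin de Verdi\`ere type whose corank is maximal within the adjacency algebra. The main obstacle beyond planar graphs is that the $2$-dimensional algorithm has to find separating triples of vertices. This is overcome in Section~\ref{sec:triples} by means of the same matrix. Theorem~\ref{main} is proved in Section~\ref{sec:main}.

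The closest earlier work is~\cite{GMRV}, which also uses representations in $\mR^3$. There they are constructed case by case from the classification in~\cite{KN2}. Our Lemma~\ref{good} and Case~1 in the proof of Theorem~\ref{rep} appear in \cite[Section~4.2]{GMRV}, and the reflection argument behind them is due to Delle Rose et al.~\cite{DKRPB}. Propagating an isometry from point to point, and giving opposite heights to two halves of a graph, are also used in~\cite{GMRV}. Raising the corank by a deformation is an idea of Lov\'asz and Schrijver~\cite{LS2}. We prove what we need of all this, and use neither~\cite{GMRV}, nor the classification in~\cite{KN2}, nor a computer.

Section~\ref{sec:cc} collects the necessary background. For the general theory of coherent configurations we refer to~\cite{CP}.

\section{Coherent configurations and graphs}\label{sec:cc}

\subsection{Notation}
For $s\subseteq\Omega^2$, let $s^*$ be the converse relation and $\alpha s=\{\beta:(\alpha,\beta)\in s\}$. A \emph{coherent configuration} $\cX$ on a finite set $\Omega$ is a partition of $\Omega^2$ into \emph{basis relations} with three properties. The diagonal is a union of basis relations; the converse of a basis relation is a basis relation; and for basis relations $r,s$ the number $|\alpha r\cap\beta s^*|$ depends only on $r$, $s$, and the basis relation $r(\alpha,\beta)$ containing $(\alpha,\beta)$. We call $r(\alpha,\beta)$ the \emph{color} of the pair.

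Unions of basis relations are \emph{relations}, and an equivalence relation among them is a \emph{parabolic}. The basis relations on the diagonal partition $\Omega$ into \emph{fibers}. A union of fibers is a \emph{homogeneity set}. The relations are closed under Boolean operations, composition, and conditions on the numbers $|\alpha r\cap\beta s^*|$; we use this without comment. The \emph{adjacency algebra} $\cA=\cA(\cX)$ consists of the real matrices that are constant on each basis relation. It contains the spectral projections of its symmetric elements.

A \emph{graph in $\cX$} is a graph on $\Omega$ whose arc set is a relation, and $\WL(X)$ is the coarsest coherent configuration in which $X$ is a graph. The orbits of a group $G$ on $\Omega^2$ are called \emph{orbitals}. They form a coherent configuration $\inv(G)$, and configurations of this form are \emph{schurian}.

The nonempty sets $\alpha s$, with $s$ a basis relation, are the \emph{cells} of $\alpha$. A union of them is \emph{$\alpha$-definable}. The partition into cells is \emph{equitable}: for each relation $s$, all points of one cell have the same number of $s$-neighbors in any given cell. If $\{\beta\}$ is a cell of $\alpha$, then every cell of $\alpha$ lies in a cell of~$\beta$.

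\subsection{Algebraic isomorphisms}
An \emph{algebraic isomorphism} $\varphi:\cX\to\cX'$ is a bijection of basis relations preserving the intersection numbers. It extends to relations, homogeneity sets, and adjacency algebras; images are denoted by primes. We write $(\alpha,\beta)\equiv(\alpha',\beta')$ if $r(\alpha',\beta')=\varphi(r(\alpha,\beta))$. In this case there is a bijection $\gamma\mapsto\gamma'$ from $\Omega$ to $\Omega'$ such that
\begin{equation}\label{bf}
(\alpha,\gamma)\equiv(\alpha',\gamma')\quad\text{and}\quad(\gamma,\beta)\equiv(\gamma',\beta').
\end{equation}
A map $f$ \emph{preserves the color} of $(\alpha,\beta)$ if $(\alpha,\beta)\equiv(f\alpha,f\beta)$, and \emph{induces} $\varphi$ if it preserves all colors. The configuration $\cX$ is \emph{separable} if every algebraic isomorphism from $\cX$ is induced by a bijection. Thus $\cX$ is schurian and separable if and only if, for all $\varphi$ and all $(\alpha,\beta)\equiv(\alpha',\beta')$, some bijection inducing $\varphi$ takes $(\alpha,\beta)$ to $(\alpha',\beta')$.

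\subsection{Adding and removing points}\label{sec:add}
We use three standard constructions.

(a) The restriction $\cX_\Delta$ to a homogeneity set $\Delta$, or to a class $\Delta$ of a parabolic $e$, is coherent. Two classes that meet a common fiber meet the same fibers, in equally many points. If classes $\Delta$ of $e$ and $\Delta'$ of $e'$ meet corresponding fibers, then $\varphi$ restricts to an algebraic isomorphism $\cX_\Delta\to\cX'_{\Delta'}$.

(b) Let $f_1,\dots,f_k$ be maps from fibers to a set disjoint from $\Omega$, such that each $\{(\alpha,\beta):f_i(\alpha)=f_j(\beta)\}$ is a relation. Then the values of the $f_i$ can be \emph{adjoined} to $\cX$ as new points, so that the graph of each $f_i$ becomes a relation. To do so, add a copy of the domain of each $f_i$ and take the quotient by the obvious parabolic. An algebraic isomorphism extends to the configurations enlarged in corresponding ways.

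(c) A fiber is \emph{dominated} by another fiber if it is the image of the latter under a map whose graph is a relation. If $\cX$ becomes schurian and separable after a dominated fiber is removed, then $\cX$ is schurian and separable. Indeed, pairs of corresponding colors lift along the map, and isomorphisms extend along it.

\subsection{Cuts}
We identify the components of a graph with their vertex sets, and write $N(C)$ for the set of vertices outside $C$ with a neighbor in~$C$. A \emph{$k$-cut} is a set of $k$ vertices whose removal disconnects the graph.

\begin{theorem}[{\cite[Corollary~7]{KPS}, \cite{KN1}}]\label{cuts}
Let $X$ be a connected graph in $\cX$. Its cut vertices form a homogeneity set. If $X$ is $2$-connected, the pairs that are $2$-cuts form a relation.
\end{theorem}

If $X$ is $3$-connected and $T$ is a $3$-cut, then $N(C)=T$ for every component $C$ of $X-T$. We call $T$ a \emph{branching triple} if there are at least three components. A component at a branching triple is a \emph{leaf} if it contains no vertex of any branching triple.

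\begin{lemma}\label{nested}
Let $X\ne K_{3,3}$ be $3$-connected, $T$ a branching triple, and $T_1\ne T$ a $3$-cut that meets $T$ or is branching. Then $T_1\subseteq D\cup T$ for a component $D$ of $X-T$. One component of $X-T_1$ contains all vertices outside $D\cup T_1$, and the others are properly contained in~$D$.
\end{lemma}

\begin{proof}
Suppose that $T_1$ separates two vertices of $T$. Then it meets every component of $X-T$. So it has one vertex in each of exactly three components, misses $T$, and is therefore branching. A component of $X-T_1$ is adjacent to all of $T_1$, so it meets $T$, necessarily in one vertex. The intersection of a component of $X-T$ with a component of $X-T_1$ now has at most two neighbors and is empty. Hence $X=K_{3,3}$, a contradiction.

So $T\setminus T_1$ lies in one component of $X-T_1$. Any other component lies in a component $D$ of $X-T$ and is adjacent to all of $T_1$. The assertions follow.
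\end{proof}

In particular, a component at a branching triple that is not a leaf properly contains two components at another branching triple. For a leaf $C$ with $T=N(C)$, let $H(C)$ be obtained from $X[C\cup T]$ by adding a new vertex $z$ and making $T\cup\{z\}$ a clique. Let $V_8$ be the $8$-cycle with its four long diagonals.

\begin{lemma}\label{wagner}
Let $X$ be $3$-connected with no $K_5$ minor.
\begin{enumerate}
\item If $X$ has no branching triple, then $X$ is planar or $X=V_8$.
\item Making a branching triple a clique creates no $K_5$ minor.
\item If $C$ is a leaf, then $H(C)$ is polyhedral.
\end{enumerate}
\end{lemma}

\begin{proof}
By Wagner's theorem \cite[Theorem~7.3.4]{Diestel}, $X$ is $V_8$ or a spanning subgraph of a graph obtained from plane triangulations by pasting along triangles. If $X$ has no branching triple, each pasting is along a face of both parts, which gives~(1).

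In (2), the new graph is obtained by pasting along the triple $T$ the graphs $X[D\cup T]$ with $T$ made a clique, where $D$ runs over the components of $X-T$. Each of them is a minor of $X$, as one sees by contracting two other components.

By (2), $H(C)$ has no $K_5$ minor. It is $3$-connected and contains a triangle. A branching triple of $H(C)$ would avoid $z$, differ from $T$, and have two components inside $C$. It would then be a branching triple of $X$ meeting $C$. So (3) follows from~(1).
\end{proof}

\section{Spherical representations}\label{sec:rep}

A \emph{representation} of $\cX$ in $\mR^d$ is a map $\rho:\Omega\to\mR^d$ whose Gram matrix lies in~$\cA$. It maps each fiber into a sphere about the origin. If $A\in\cA$, then $(A\rho)(\alpha)=\sum_\beta A_{\alpha\beta}\rho(\beta)$ is again a representation. An algebraic isomorphism preserves the spectrum of a symmetric matrix. It therefore yields a representation $\rho'$ of $\cX'$ in $\mR^d$ in which corresponding colors have equal scalar products.

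\begin{theorem}\label{rep}
If $\cX$ has a representation in $\mR^3$ that is injective on each fiber, then $\cX$ is schurian and separable.
\end{theorem}

A fiber mapped to the origin is a singleton. Two fibers that contain proportional nonzero vectors dominate each other. So by Subsection~\ref{sec:add}(c), and after rescaling the fibers, we may assume that $\Omega\subset\mR^3\setminus\{0\}$, that different fibers lie on different spheres, and that no two points of different fibers are proportional. Fix $\varphi:\cX\to\cX'$ and regard $\Omega'$ as a subset of $\mR^3$ too. An orthogonal map $g$ is \emph{good at} $\alpha$ if $g\alpha\in\Omega'$ and $g(\alpha s)=(g\alpha)\varphi(s)$ for all basis relations~$s$. Then $g\Omega=\Omega'$.

\begin{lemma}\label{good}
If $(\alpha,\beta)\equiv(\alpha',\beta')$, then some orthogonal map is good at $\alpha$ and takes $(\alpha,\beta)$ to $(\alpha',\beta')$.
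\end{lemma}

\begin{proof}
The case where $\Omega$ lies on a line is trivial. If $\beta$ is proportional to $\alpha$, we may replace it by any other point. So let $\alpha$ and $\beta$ span a plane $\Pi_\beta$. If $\Omega\subset\Pi_\beta$, each point is determined by its scalar products with $\alpha$ and $\beta$, and \eqref{bf} gives the result.

Otherwise choose $\gamma\in\Omega\setminus\Pi_\beta$ so that the plane $\Pi_\gamma$ spanned by $\alpha$ and $\gamma$ makes the smallest angle with $\Pi_\beta$, and take $\gamma'$ from~\eqref{bf}. After moving $\Omega'$ we have $\alpha'=\alpha$, $\beta'=\beta$, $\gamma'=\gamma$. By \eqref{bf} the same angles occur in $\Omega'$. Hence an open wedge bounded by $\Pi_\beta$ and $\Pi_\gamma$ misses $\Omega\cup\Omega'$.

Let $\mu$ be the difference of the indicator functions of $\alpha s$ and $\alpha'\varphi(s)$ on $\mR^3$. The bijection \eqref{bf} sends each point to itself or to its mirror image in $\Pi_\beta$. So $\mu$ is odd under the reflection in $\Pi_\beta$, and likewise under the reflection in $\Pi_\gamma$. Thus $\mu$ vanishes on the closed wedge and on all its images under repeated reflections. These cover $\mR^3$, so $\mu=0$.
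\end{proof}

\begin{proof}[Proof of Theorem~\ref{rep}]
Let $G$ be the group of orthogonal maps preserving $\Omega$, and $G^+$ its rotation subgroup. Let $D_\alpha\le G_\alpha$ be the subgroup that preserves each cell of~$\alpha$. By Lemma~\ref{good}, the cells of $\alpha$ are the orbits of $D_\alpha$, and every basis relation $s$ lies in an orbital $O$ of $G$. The lemma also gives $\varphi(s)\subseteq g(O)$ for every orthogonal $g$ with $g\Omega=\Omega'$. Consequently
\begin{equation}\label{orbital}
g(s)=\varphi(s)\quad\text{whenever $s$ is an orbital of $G$.}
\end{equation}
In particular, we are done if $\cX=\inv(G)$.

\emph{Case 1: for some $\alpha$, the cells of $\alpha$ are the orbits of $\{1,\sigma\}$, where $\sigma$ is the identity or a reflection.} Let $g$ be good at $\alpha$, and put $\sigma'=g\sigma g^{-1}$. Given $\beta$ and $\gamma$, by \eqref{bf} there is $\gamma'\in\{g\gamma,\sigma'g\gamma\}$ with $(\beta,\gamma)\equiv(g\beta,\gamma')$. If $\gamma'\ne g\gamma$, comparing scalar products shows that $g\beta$ lies in the mirror of $\sigma'$. Then $\{g\beta\}$ is a cell of $g\alpha$, and so $r(g\beta,\gamma')=r(g\beta,g\gamma)$. Hence $g$ induces~$\varphi$.

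Now let $(\beta,\gamma)\equiv(\beta',\gamma')$. Take $\alpha'$ from \eqref{bf}, and $g$ good at $\alpha$ with $g\alpha=\alpha'$ and $g\beta=\beta'$. As before, either $g\gamma=\gamma'$, or $\sigma'g\gamma=\gamma'$ and $\sigma'\beta'=\beta'$. So $g$ or $\sigma'g$ is the required map.

Outside Case~1, the set $\Omega$ is not on a line, $G$ is finite, and every $D_\alpha$ contains a nontrivial rotation. Thus all points lie on rotation axes of $G^+$, and $G^+$ is not cyclic.

\emph{Case 2: $G^+$ is dihedral.} Then $\Omega\subset\ell\cup\ell^\perp$ for a $G$-invariant line $\ell$. For $\alpha\in\ell^\perp$, the group $D_\alpha$ contains the half-turn about $\alpha$, which has the same orbits on $\Omega$ as $G_\alpha$. A pair on $\ell$ is determined by its first point and its scalar product. Hence $\cX=\inv(G)$.

\emph{Case 3: $G^+$ is the rotation group of the tetrahedron, the cube, or the icosahedron.} The $G^+$-orbits on the axes are invariant under the full symmetry group of the solid, so $G$ is this reflection group. There is at most one fiber on the axes of each order. Call a pair of points \emph{chiral} if it lies in no mirror of~$G$. Inspection of the three groups shows the following. No chiral pair has a point on an axis of order~$4$. Every chiral pair has a point on an axis of order~$2$, except for some pairs on axes of order~$3$ in the icosahedral group. In that group, every axis of order $3$ is chiral with some axis of order~$2$.

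Consider first a nonchiral pair $(\alpha,\beta)$. The orbits of $\beta$ under $G_\alpha$ and $G_\alpha^+$ coincide. If $G_\alpha^+$ has prime order, it lies in $D_\alpha$, so $r(\alpha,\beta)$ is an orbital of~$G$. By symmetry, this leaves only pairs on perpendicular axes of order $4$ of the cube. If there is a fiber on the axes of order $2$, its four points nearest to $\alpha$ form a cell. They lie directly above the four points of the fiber of $\alpha$ perpendicular to~$\alpha$. So $D_\alpha$ is transitive on the latter, and again $r(\alpha,\beta)$ is an orbital.

If there is no such fiber, then $\Omega$ is an octahedron, possibly together with a cube, and there are no chiral pairs. Either $\cX=\inv(G)$, or the arcs of the octahedron split into two basis relations whose cells are antipodal pairs. In the latter case these relations, and their images under $\varphi$, are the two cyclic orders of the three axes. Then $\cX=\inv(G_0)$ for the subgroup $G_0$ of index $2$ preserving these orders. Moreover, $\varphi$ is induced by any orthogonal $g:\Omega\to\Omega'$, composed if necessary with a reflection interchanging two axes.

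We may thus assume that all nonchiral basis relations are orbitals, and that chiral pairs exist. For a chiral pair $(\alpha,\beta)$, the reflection group $\scp{G_\alpha,G_\beta}$ fixes no nonzero vector. It is not the group of a prism, in which any two axes lie in a mirror. Nor is it the tetrahedral subgroup of the group of the cube, since then $\alpha$ and $\beta$ would both lie on axes of order~$3$. So it equals $G$, and the orbital of $(\alpha,\beta)$ is a connected graph. With the facts above, this shows that the chiral pairs form a connected graph on the set $\Omega_c$ of their points.

Let $g$ be good at $\alpha$, and let $(\alpha,\beta)$ be chiral. By Lemma~\ref{good}, some $h$ is good at $\beta$ and agrees with $g$ on $\alpha$ and $\beta$. Since $h^{-1}g\in G$ fixes a chiral pair, $h=g$. So a map that is good at one point of $\Omega_c$ is good at all of them, and by \eqref{orbital} it induces $\varphi$. By Lemma~\ref{good}, $\cX$ is separable and $K=G\cap\aut(\cX)$ is transitive on each chiral basis relation.

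Finally, for $\alpha\in\Omega_c$ the group $K$ contains $G^+_\alpha$ and is transitive on the fiber of~$\alpha$. So $K$ has index at most $2$ in $G$, and therefore contains $G^+$. (For the cube, take $\alpha$ on an axis of order $2$; the half-turn about it lies in no other subgroup of index~$2$.) Hence $K$ is transitive on the nonchiral basis relations too.
\end{proof}

\section{Polyhedral graphs}\label{sec:poly}

\subsection{An extremal matrix}\label{sec:M}
A \emph{generalized Laplacian} of a graph is a real symmetric matrix whose off-diagonal entries are negative on edges and zero elsewhere. The \emph{index} of a symmetric matrix is its number of negative eigenvalues. For a connected graph, the least eigenvalue of a generalized Laplacian is simple and has a positive eigenvector. So if the index is $1$, every nonzero null vector changes sign.

\begin{theorem}[{\cite[Corollary~13.10.2]{GR}, \cite{LS1}}]\label{LS}
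A generalized Laplacian of index~$1$ of a polyhedral graph has corank at most $3$. Suppose that the corank is $3$, and let $\hat\rho(x)\in\mR^3$ be the vector of values at $x$ of a basis of the kernel. Then $\hat\rho(x)\ne0$, and the points $\hat\rho(x)/\|\hat\rho(x)\|$, joined by shortest arcs along the edges, form an embedding of the graph in the sphere.
\end{theorem}

In such an embedding, adjacent vectors are not proportional, and a vertex together with its neighbors spans $\mR^3$.

For the rest of this section and in the next, $X$ is a $3$-connected graph in $\cX$. The algebra $\cA$ contains a singular generalized Laplacian of $X$ of index~$1$, namely the Laplacian shifted by its second eigenvalue. Choose such a matrix $M\in\cA$ with the largest possible corank~$d$.

\begin{lemma}\label{push}
Let $M_0\in\cA$ be symmetric, with off-diagonal entries nonpositive on edges and zero elsewhere, and let $M_0$ annihilate $\ker M$. Then $M+\tau M_0$ has index~$1$ for all $\tau\ge0$. In particular, $M_0$ has index at most~$1$.
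\end{lemma}

\begin{proof}
Otherwise there is a least $\tau>0$ for which $M+\tau M_0$ is singular on $(\ker M)^\perp$. This generalized Laplacian has index at most $1$ and corank greater than $d\ge1$. Its least eigenvalue is simple, so its index is $1$. This contradicts the choice of $M$.
\end{proof}

Let $\rho(x)\in\ker M\cong\mR^d$ be the $x$-column of the orthogonal projection onto $\ker M$. Then $\rho$ is a representation, and the null vectors of $M$ are the linear functionals of~$\rho$.

We claim that $\rho$ vanishes nowhere. Its zero set $Z$ is a homogeneity set, so Lemma~\ref{push} applies to $M_0=-I_Z$, where $I_Z$ is the diagonal indicator matrix of $Z$. This gives $|Z|\le1$. If $|Z|=1$, then $X-Z$ is connected and $M[\Omega\setminus Z]$ has a null vector that changes sign. So this submatrix has a negative eigenvalue. Then $M-\tau I_Z$ has index at least $2$ for large $\tau$, a contradiction.

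Replace $M$ by $DMD$ and $\rho$ by $D^{-1}\rho$, where $D\in\cA$ is diagonal with entries $\|\rho(x)\|$. From now on all $\rho(x)$ are unit vectors.

An edge $xy$ is \emph{antipodal} if $\rho(x)=-\rho(y)$. Apply Lemma~\ref{push} to the matrix $-\sum(e_x+e_y)(e_x+e_y)^\top$, where the sum is over these edges and $e_x$ is the standard basis vector. It shows that \emph{there is at most one antipodal edge}. Hence $d\ge2$, since for $d=1$ all edges between $\rho^{-1}(1)$ and $\rho^{-1}(-1)$ would be antipodal.

\subsection{Corank two}\label{sec:two}
In this subsection $d=2$. The equation $M\rho=0$ implies that the numbers $|M_{xy}|\det(\rho(x),\rho(y))$ form a circulation on the arcs for which they are positive. It is nonzero because $X$ is connected and $\rho$ spans the plane. Its support contains a directed cycle. Thus
\begin{equation}\label{wind}
\text{some cycle with no antipodal edge has nonzero winding number under $\rho$.}
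\end{equation}

Put $x$ and $y$ in the same \emph{class} if $(A\rho)(x)=(A\rho)(y)$ for all $A\in\cA$. For a generic $A_0\in\cA$, the classes are the level sets of the representation $\tilde\rho=A_0\rho$. So they form a parabolic. Each class lies in a fiber, and $\rho$ is constant on it.

\emph{The partition into classes is equitable.} Indeed, for a basis relation $s$ and $y\in xs$, the norm of $\tilde\rho(y)$ and its scalar product with $\rho(x)$ depend only on $s$. This leaves at most two positions for $\tilde\rho(y)$. Their multiplicities are determined by $|xs|$ and by $\sum_{y\in xs}\tilde\rho(y)$, and both depend only on the class of~$x$.

Call $x$ \emph{oriented} if the vectors $(A\rho)(x)$, $A\in\cA$, span the plane. This depends only on the fiber of $x$. If $x$ is oriented, then every cell of $x$ lies in one class, because $\scp{(A\rho)(x),\tilde\rho(y)}$ depends only on $A$ and $r(x,y)$. If $x$ is not oriented, then the sum of $\rho$ over each cell of $x$ is proportional to $\rho(x)$, and the classes in the fiber of $x$ are the level sets of~$\rho$.

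Let $m$ be the largest size of a class.

\begin{lemma}\label{sheets}
Let $C\subseteq\Omega$ and $T=N(C)$. Let $H$ be a polyhedral graph containing $X[C\cup T]$, in which the vertices of $C$ have the same neighbors as in $X$. Assume that:
\begin{enumerate}
\item $H$ is embedded in the sphere by shortest arcs, and each $x\in C\cup T$ has longitude $\rho(x)$;
\item each vertex of $T$ lies below all other vertices of $C\cup T$ on its meridian;
\item $m\ge2$, some class of size $m$ meets $C$, and every such class has at least two points in $C$.
\end{enumerate}
Then the vertex set of $H$ is a disjoint union $\Sigma_1\cup\Sigma_2\cup\Sigma_0$. Here $\Sigma_1,\Sigma_2\subseteq C$ are connected transversals of the same family of classes of size $m$, and all edges between them lie within classes. Each vertex of $\Sigma_0$ lies in a smaller class and has neighbors in both $\Sigma_1$ and $\Sigma_2$.
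\end{lemma}

\begin{proof}
Order the points of each class that lie in $C\cup T$ from the top down. By~(2), a point that is not the last lies in $C$, and so all its neighbors lie in $C\cup T$.

Let $P$ be a class of size $m$ meeting $C$, with first two points $x_1,x_2\in C$. An edge within $P$ joins consecutive points. So $x_1$ has no neighbor in $P$ other than $x_2$, and by equitability $x_2$ has none other than~$x_1$.

Let $Q\ne P$ be a class adjacent to $P$, with first point $y_1$. The edges between $P$ and $Q$ are not antipodal, as there are at least two of them. No two of them within $C\cup T$ are \emph{inverted}, that is, ordered oppositely in $P$ and in $Q$. Indeed, such edges would cross, or, if $P$ and $Q$ share a meridian, one would pass through a vertex. Let $a$ and $b$ be the valencies from $P$ to $Q$ and from $Q$ to $P$. Then $b\ge a$ since $|P|\ge|Q|$.

Suppose that $x_1$ has a neighbor in $Q$ below $y_1$. Then $y_1\in C$, and $y_1$ has no neighbor in $P$ below $x_1$. So $y_1$ is adjacent to $x_1$ and $b=1$, while $a\ge2$, which is impossible. Hence $a=1$ and $x_1$ is adjacent to $y_1$. Let $y$ be the neighbor of $x_2$ in~$Q$.

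If $|Q|<m$, then $b\ge2$. In this case $y=y_1$, since otherwise $y_1\in C$ has a neighbor below $x_2$, which gives an inversion. If $|Q|=m$, then $b=1$ and $y\ne y_1$. So $Q$ meets $C$, and its second point $y_2$ lies in $C$ by (3). In this case $y=y_2$, since otherwise the neighbor of $y_2$ in $P$ is below $x_2$, which again gives an inversion.

Take a connected component of the adjacency graph on the classes of size $m$ that meet~$C$. Let $\Sigma_1$ and $\Sigma_2$ consist of the first and the second points of its classes. We have shown that they are connected and have the same set $\Sigma_0$ of neighbors outside $\Sigma_1\cup\Sigma_2$, all in smaller classes. A component of $H-(\Sigma_1\cup\Sigma_2\cup\Sigma_0)$ would have three neighbors in $\Sigma_0$. Together with $\Sigma_1$ and $\Sigma_2$ it would give a $K_{3,3}$ minor. So there is none.
\end{proof}

\subsection{Proof of Theorem~\ref{poly}}
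Let $X$ be polyhedral. By Theorem~\ref{rep}, it suffices to find an injective representation in $\mR^3$. By Theorem~\ref{LS}, $d\le3$, and $\rho$ is injective if $d=3$. Let $d=2$. If $m=1$, then $\tilde\rho$ is injective, so let $m\ge2$.

Delete the antipodal edge, if there is one. The winding numbers of the faces of the remaining $2$-connected plane graph sum to zero, and by \eqref{wind} they are not all zero. So two faces have nonzero winding number, and one of them is a face $F$ of~$X$. The set $\rho(F)$ lies in no closed half-plane. Hence $\sum_x w_x\rho(x)=0$ for a vector $w$ that is positive on $F$ and zero elsewhere.

Thus $w=Mv$ for some $v$. The matrix
$$
\begin{pmatrix}M&-w\\-w^\top&v^\top Mv\end{pmatrix}
$$
is congruent to $M\oplus0$, so it has index $1$ and corank $3$. It is a generalized Laplacian of the polyhedral graph obtained by joining a new vertex to all vertices of $F$. Its kernel contains the two coordinates of $\rho$, extended by zero. By Theorem~\ref{LS}, $X$ has an embedding with longitudes $\rho$.

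Apply Lemma~\ref{sheets} with $C=\Omega$ and $H=X$. It gives $m=2$, and $\Sigma_1\cup\Sigma_2$ is the union of the classes of size~$2$. The sets $\Sigma_1,\Sigma_2$ are the components of the graph induced on this homogeneity set, once the edges within classes are deleted. So the function $h$ equal to $1,-1,0$ on $\Sigma_1,\Sigma_2,\Sigma_0$ satisfies $hh^\top\in\cA$. Then $(\tilde\rho,h)$ is an injective representation in $\mR^3$. \qed

\section{Branching triples}\label{sec:triples}

In this section $X\ne K_{3,3}$ is a $3$-connected graph in $\cX$ with no $K_5$ minor, and $M$, $\rho$, $d$ are as in Subsection~\ref{sec:M}.

\begin{proposition}\label{twins}
If $X$ has a branching triple, then there is a homogeneity set $U$ such that two components of $X-U$ have the same branching triple as their neighborhood.
\end{proposition}

\subsection{Visible components}
A component $C$ at a branching triple $T$ is \emph{visible} if $T$ is $u$-definable for some $u\in C$. Then $C$ is also $u$-definable, since it is the set of vertices reachable from $u$ in $X-T$.

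\begin{lemma}\label{flow}
Let $u\in C$, and let $W\ne\varnothing$ be a $u$-definable set disjoint from $C$. If $|W|\ge3$ or $W\cap T=\varnothing$, then $C$ is visible.
\end{lemma}

\begin{proof}
If $W\cap T=\varnothing$, replace $W$ by $W\cup N(W)$. So let $|W|\ge3$. For a vertex $x$, let $a(x)$ and $b(x)$ be the proportions of the cell of $u$ containing $x$ that lie in $C$ and in $C\cup T$, respectively.

Let $xy$ be an edge. Among the arcs from the cell of $x$ to the cell of $y$, the proportion $a(x)$ start in $C$ and the proportion $b(y)$ end in $C\cup T$. Hence $a(x)\le b(y)$, with strict inequality if $x\notin C$ and $y\in T$.

For $0\le\lambda<1$, put $A_\lambda=\{x:a(x)>\lambda\}$ and $T_\lambda=\{x:a(x)\le\lambda<b(x)\}$. These sets are $u$-definable, and $N(A_\lambda)\subseteq T_\lambda$. Since $A_\lambda$ contains $u$ and misses $W$, we have $|N(A_\lambda)|\ge3$. On the other hand,
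$$
\int_0^1|T_\lambda|\,d\lambda=\sum_x\bigl(b(x)-a(x)\bigr)=|T|=3.
$$
As $T_\lambda$ is a right-continuous step function of $\lambda$, it follows that $T_\lambda=N(A_\lambda)$ has three vertices for every $\lambda$.

If $b=1$ on $T$, then $T=T_\lambda$ for $\lambda$ close to $1$, and we are done. Otherwise the cell of some $t\in T$ contains a vertex $p\notin C\cup T$. Choose neighbors $y_1,y_2$ of $t$ in two different components of $X-T$ other than $C$. Take $\lambda$ slightly less than $b(t)$. Then $t,p\in T_\lambda$ and $y_1,y_2\notin A_\lambda$.

Suppose that $T_\lambda$ is a cut. By Lemma~\ref{nested}, the component of $X-T_\lambda$ containing $u$ contains every component of $X-T$ except that of $p$. Then $y_1$ or $y_2$ lies in $A_\lambda$, a contradiction. So $T_\lambda$ is not a cut, whence $A_\lambda=\Omega\setminus T_\lambda$ and $T_\lambda=\{t,y_1,y_2\}$. Now $t$ has two neighbors in $T_\lambda$ and $p$ has only one. This contradicts equitability.
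\end{proof}

\subsection{Leaves}
We need a theorem of van der Holst, Laurent, and Schrijver~\cite{HLS}. Let a graph be a subgraph of one obtained from planar graphs by pasting along cliques. Then every $4$-dimensional space of real functions on its vertices contains a nonzero function whose positive support is empty or disconnected. By Wagner's theorem, this applies to $X$ unless $X=V_8$.

\begin{lemma}\label{leaf}
Let $C$ be a leaf such that $M[C]$ is positive semidefinite. Then $C$ is visible or $\cX$ is schurian.
\end{lemma}

\begin{proof}
Put $T=N(C)$ and assume that $C$ is not visible. Lemma~\ref{flow} gives:
\begin{itemize}
\item[(V1)] for $u\in C$, a nonempty $u$-definable set disjoint from $C$ meets $T$ and has at most two points;
\item[(V2)] the union of the fibers disjoint from $C$ lies in $T$ and has at most two points.
\end{itemize}
For (V2), suppose that the union is $\{t,y\}$ with $t\in T$ and $y\notin T$. Then $\{y\}$ is a cell of any neighbor of $t$ in $C$, contrary to (V1).

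We first relate $\rho$ to an embedding of $H=H(C)$. Let $B=M[C]$, let $L$ be the $C\times T$ block of $M$, and let $B^+$ be the pseudoinverse of $B$. For large $\kappa$ consider the following matrix on $C\cup T\cup\{z\}$:
$$
\hat M=\begin{pmatrix}B&L&0\\ L^\top&L^\top B^+L-\kappa aa^\top&-a\\ 0&-a^\top&c\end{pmatrix}.
$$
If $B$ is nonsingular, we take $a=(1,1,1)^\top$ and $c=-1/\kappa$. If $B$ is singular, with positive null vector $\omega$, we take $a=-L^\top\omega>0$ and $c=0$. In both cases $\hat M$ is a generalized Laplacian of $H$. Put $v=f_C+B^+Lf_T$. The quadratic form of $\hat M$ at $f$ is, in the two cases,
$$
v^\top Bv-\kappa\bigl(a^\top f_T+f_z/\kappa\bigr)^2
\quad\text{and}\quad
v^\top Bv-a^\top f_T\bigl(2\tau+2f_z+\kappa a^\top f_T\bigr),
$$
where $\tau\omega$ is the projection of $f_C$ onto $\omega$. So $\hat M$ has index $1$ and corank~$3$, and every solution of $Bf_C+Lf_T=0$ extends to a null vector of $\hat M$.

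By Lemma~\ref{wagner}(3) and Theorem~\ref{LS}, the kernel of $\hat M$ gives an embedding $\hat\rho$ of~$H$. Since $M\rho=0$, there is a linear map $\pi:\mR^3\to\mR^d$ with $\rho=\pi\circ\hat\rho$ on $C\cup T$. Let $\Lambda$ be its image. For every $u\in C$, the space $\Lambda$ is spanned by the values of $\rho$ at $u$ and its neighbors.

\smallskip
\emph{Case 1: $\Lambda\ne\mR^d$.} The set $W=\{x:\rho(x)\notin\Lambda\}$ is nonempty and misses $C\cup T$. We contradict (V1) by finding $u\in C$ for which $W$ is $u$-definable.

Fix $u\in C$, and write $\rho(x)=\bar x+x^\circ$, where $\bar x$ is the average of $\rho$ over the cell of $u$ containing $x$. By equitability $\scp{\rho(x),\bar y}$ is constant on the cell of $x$, so $x^\circ\perp\bar y$ for all $x,y$. Hence $\Lambda=\Lambda_0\oplus\Lambda_1$ orthogonally, where $\Lambda_0$ is spanned by $\rho(u)$ and the $\bar y$, and $\Lambda_1$ by the $y^\circ$, for $y\in N(u)$.

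The projection of $\rho(x)$ onto $\Lambda_0$ is constant on cells. So is $q_Q(\rho(x))$ for every cell $Q\subseteq N(u)$, where $q_Q(v)=\sum_{y\in Q}\scp{v,y^\circ}^2$. Suppose that $\Lambda_1=0$, or that some $q_Q$ is a positive multiple of the squared norm on $\Lambda_1$. Then the norm of the projection of $\rho(x)$ onto $\Lambda$ is constant on cells, and $W$ is $u$-definable. This covers the case $\dim\Lambda_1\le1$.

Otherwise $\dim\Lambda_1=2$, $\Lambda_0=\mR\rho(u)$, and $d\ge4$. For each cell $Q\subseteq N(u)$, the vectors $y^\circ$, $y\in Q$, have the same nonzero length and sum to zero, and $q_Q$ is constant on them. If they span three distinct lines, then $q_Q$ is a multiple of the squared norm on the plane $\Lambda_1$. If not, they come in opposite pairs. So we are done unless every $u\in C$ has the following property:
\begin{equation}\label{half}
\text{for each $y\in N(u)$ there is $y^*\in N(u)$ with $\rho(y)+\rho(y^*)\in\mR\rho(u)$.}
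\end{equation}
This property depends only on the fiber of $u$. By (V2) it then holds for all but at most two vertices of~$X$.

Since $d\ge4$, there is $f\in\ker M$ whose positive support has two components $I$ and~$J$. We argue as in~\cite{Holst}. Let $f_I,f_J$ be the restrictions of $f$, extended by zero. From $Mf=0$ we get $f_I^\top Mf_I\le0$, with equality only if $f$ vanishes on $N(I)$, and similarly for $J$. Choose $\theta>0$ so that $g=f_I-\theta f_J$ is orthogonal to the positive eigenvector of $M$. As $M$ has index $1$ and $g^\top Mg\le0$, we have $g\in\ker M$, and $f$ vanishes on $N(I)$.

The set $N(I)$ has at least three vertices, so one of them, say $t$, satisfies~\eqref{half}. Let $y\in I$ be a neighbor of $t$. Since $f(t)=g(t)=0$, both $f(y^*)=-f(y)$ and $g(y^*)=-g(y)$ are negative. But $g$ is negative only on $J$, where $f$ is positive. This contradiction excludes Case~1.

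\smallskip
\emph{Case 2: $\Lambda=\mR^d$ and $d=3$.} Then $\rho$ is injective on $C\cup T$. For $u\in C$, the $u$-definable set $\{x\ne u:\rho(x)=\rho(u)\}$ misses $C\cup T$, so it is empty by (V1). Thus $\rho$ is injective on every fiber meeting $C$, and by (V2) on the others too. By Theorem~\ref{rep}, $\cX$ is schurian.

\smallskip
\emph{Case 3: $\Lambda=\mR^d$, $d=2$, and $\rho(T)$ lies in a closed half-plane.} Let $\ell\ne0$ be a linear functional that is nonnegative on $\rho(T)$, and put $f=\ell\circ\rho$. If $B$ is nonsingular, then $B^{-1}$ has positive entries, so $f_C=-B^{-1}Lf_T$ is positive. If $B$ is singular, then $a^\top f_T=0$, so $f_T=0$ and $f_C$ is a nonzero multiple of $\omega$. In both cases we may assume that $\ell$ is positive on $\rho(C)$.

Draw each edge $xy$ as the segment from $\rho(x)$ to $\rho(y)$. For $u\in C$, let $W$ be the set of ends of the edges that meet the closed ray spanned by $-\rho(u)$. It is $u$-definable and misses $C$. By \eqref{wind}, some edge meets this ray away from the origin, and so has an end outside $C\cup T$. By (V1), this is the only edge meeting the ray, and its two ends form a cell. Hence no vertex lies on the ray, and the ray passes through the midpoint of the edge.

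The same description holds for every $u_1$ in the fiber of $u$. If $u_1$ gives a different edge, then it gives a different ray. The two rays bound two sectors, each containing a vertex, that are joined by only two edges. This contradicts $3$-connectivity. So $W$ is the same for all $u_1$. It is therefore a homogeneity set, contrary to~(V2).

\smallskip
\emph{Case 4: $\Lambda=\mR^d$, $d=2$, and $\rho(T)$ lies in no closed half-plane.} Choose the basis of $\ker\hat M$ so that $\pi$ is the projection to the first two coordinates. Then the vertices of $C\cup T$ have longitudes $\rho$, and the triangle $T$ meets every meridian once. The connected set $C$ lies on one side of it, say above. So conditions (1) and (2) of Lemma~\ref{sheets} hold, and each class has at most one point in~$T$.

If $m=1$, then $\cX$ is schurian by Theorem~\ref{rep}. Let $m\ge2$. By (V2), some class of size $m$ meets $C$. The conclusion of Lemma~\ref{sheets} is false, because $z$ has no neighbor in $C$. So some class $P$ of size $m$ has exactly one point $x$ in $C$. By (V1), applied to $P\setminus\{x\}$, we have $P=\{x,t\}$ or $P=\{x,t,y\}$, with $t\in T$ and $y\notin C\cup T$.

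If $m=2$, then by equitability the involution interchanging the points of each class of size $2$ is an automorphism of $X$. It takes $T$ to a branching triple containing~$x$. This is impossible since $C$ is a leaf.

Let $m=3$. Choose a neighbor $q$ of $t$ in a component of $X-T$ containing neither $x$ nor $y$. Let $Q$ be the class of $q$, and $s=r(t,q)$. Since $t$ is the only neighbor of $q$ in $P$ and $|Q|\le3$, the edges between $P$ and $Q$ form a perfect matching, of color~$s$. The $x$-definable set $\{t,y\}\cup ts\cup ys$ has at least four points, so it meets $C$ by (V1). Hence there is $u\in ts\cap C$, and $u\notin Q$. As $ts$ meets two classes, $t$ is not oriented.

If $q$ is oriented, then $qs^*=\{t\}$. Since $u$ is in the fiber of $q$, it is oriented as well, and $us^*=\{t\}$. Then $ts\cap Q=\{q\}$ is $u$-definable, contrary to~(V1).

So neither $t$ nor $q$ is oriented. Then $\rho(u)\ne\rho(q)$, and the angle $\theta$ between $\rho(t)$ and $\rho(q)$ lies in $(0,\pi)$. Let $Y$ be the graph with arc set $s\cup s^*$ on the fibers of $t$ and~$q$. Each vertex of $Y$ has exactly two neighbors, at the angles $\theta$ and $-\theta$ from it. Hence $M_0=2\cos\theta\,I_Y-A_Y$ annihilates $\rho$, where $I_Y$ and $A_Y$ are the identity and adjacency matrices of $Y$, extended by zeros.

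A cycle of $Y$ of length $n$ and winding number $w\ge1$ has $n\theta=2\pi w$. It contributes to $M_0$ the eigenvalues $2\cos\theta-2\cos(2\pi j/n)$, which are negative for $|j|<w$. The winding numbers of the cycles sum to at least $|P|=3$. So $M_0$ has index at least $3$, contrary to Lemma~\ref{push}.
\end{proof}

\subsection{Proof of Proposition~\ref{twins}}
Call a component $D$ at a branching triple \emph{light} if $M[D]$ is positive semidefinite. Since $M$ has index $1$, all components at a given triple but at most one are light. If some light component is not a leaf, take a minimal one. By Lemma~\ref{nested}, it contains two components at another branching triple, and these are light leaves. So in any case there are two light leaves $C_1,C_2$ at the same triple $T$.

It suffices to find a homogeneity set $U\supseteq T$ that is a union of branching triples, since such a set misses $C_1$ and $C_2$. If $\cX$ is schurian, take the union of all branching triples.

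Otherwise both leaves are visible by Lemma~\ref{leaf}. So there are $u_i\in C_i$ and relations $s_i,q_i$ with $T=u_is_i$ and $C_i=u_iq_i$ for $i=1,2$. Let $(v_1,v_2)$ have the color of $(u_1,u_2)$. Then $v_1s_1=v_2s_2$ is a set of size~$3$. The sets $v_1q_1$ and $v_2q_2$ are nonempty, disjoint from it and from each other, and have all their neighbors in it. These three sets do not cover $\Omega$. Thus $v_1s_1$ is a branching triple. Take for $U$ the union of the sets $v_1s_1$ over the fiber of~$u_1$. \qed

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We prove the following statement, which also covers graphs with colored vertices and arcs.

\begin{theorem}\label{tech}
Let $X$ be a graph in $\cX$ with no $K_5$ minor, $\varphi:\cX\to\cX'$ an algebraic isomorphism, and $(\alpha,\beta)\equiv(\alpha',\beta')$. Then some bijection $\Omega\to\Omega'$ takes $(\alpha,\beta)$ to $(\alpha',\beta')$ and preserves the colors of all diagonal pairs and of all arcs of~$X$.
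\end{theorem}

To deduce Theorem~\ref{main}, take $\cX=\WL(X)$. The bijection is an isomorphism from $X$ to $X'=\varphi(X)$. So it induces an algebraic isomorphism $\psi$ from $\cX$ to $\WL(X')$, and $\WL(X')=\cX'$ by comparison of ranks. The relations fixed by $\psi^{-1}\varphi$ form a coherent configuration containing $X$. Hence $\psi=\varphi$, as required.

\subsection{Cores}
Let $X$ be connected. A nonempty homogeneity set $R$ is a \emph{core} if every component $C$ of $X-R$ satisfies $|N(C)|\le3$ and $C\cup N(C)\ne\Omega$, and making all the sets $N(C)$ cliques creates no $K_5$ minor. The subgraph induced on $R$ after this operation is the \emph{torso}. It is a connected graph in $\cX_R$.

\begin{lemma}\label{core}
There is a core whose torso is $K_1$, $K_2$, a cycle, $K_{3,3}$, $V_8$, or a polyhedral graph.
\end{lemma}

\begin{proof}
A core $R_1$ of the torso $Y$ on $R$ is a core of $X$. Indeed, a component of $X-R_1$ is either a component of $X-R$, or contains a component of $Y-R_1$ with the same neighborhood. Also, pasting along cliques creates no $K_5$ minor. So it suffices to find a core $R\ne\Omega$ when $X$ itself is not in the list.

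If $X$ has cut vertices, they form a homogeneity set $U$ by Theorem~\ref{cuts}. Remove all components of $X-U$ with only one neighbor. An end block provides such a component.

Let $X$ be $2$-connected. Joining the two vertices of a $2$-cut creates no $K_5$ minor. If there are vertices of degree $2$, remove all of them. They form paths, and the neighborhood of each path is a $2$-cut because $X$ is not a cycle.

Suppose that the minimum degree is at least $3$ and that there are $2$-cuts. Their union $U$ is a homogeneity set by Theorem~\ref{cuts}. Let $C$ be a smallest component at a $2$-cut; then $|C|\ge2$. We claim that $C$ misses $U$. Suppose that a $2$-cut contains $c\in C$. If it does not separate $N(C)$, it has a component inside $C\setminus\{c\}$. If it does, its other vertex lies outside $C\cup N(C)$, and each component of $C\setminus\{c\}$ has only two neighbors. Both contradict minimality. Now remove all components of $X-U$ with exactly two neighbors.

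Finally, let $X$ be $3$-connected. By Lemma~\ref{wagner}(1) it has a branching triple, so take $U$ from Proposition~\ref{twins}. Remove every component $C$ of $X-U$ for which there is another component $C_1$ with $N(C_1)=N(C)$, $|N(C)|=3$, and $|C|+|C_1|+3<|\Omega|$. The triples $N(C)$ remain branching when edges are added within $U$. So Lemma~\ref{wagner}(2) applies to them one after another.
\end{proof}

Fix a core $R$ as in Lemma~\ref{core}, with torso $Y$. If $X$ is disconnected, put $R=\varnothing$. For $x\notin R$, let $C(x)$ be the component of $X-R$ containing $x$, and put $T(x)=N(C(x))$. For $x\in R$, put $T(x)=\{x\}$. These sets are given by relations of $\cX$, and the corresponding relations define them in $X'$. A map $g$ defined on $T(x)$ \emph{carries} $x$ to $x'$ if these points lie in corresponding fibers, $gT(x)=T(x')$, and $(x,t)\equiv(x',gt)$ for all $t\in T(x)$. The \emph{view} of $x$ consists of its fiber and the function $t\mapsto r(x,t)$ on $T(x)$. Equality of views is a parabolic.

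We use Mani's theorem~\cite{Mani}: a polyhedral graph is the graph of a convex polytope on which all its automorphisms act by orthogonal maps. In a convex $3$-polytope,
\begin{equation}\label{bary}
\text{distinct cliques of the same size at most $3$ have distinct barycenters.}
\end{equation}
For vertices and edges this is clear. The plane of a triangle of the graph meets the polytope in exactly that triangle. So it contains no other vertex and no edge crosses it. Any other triangle therefore has its barycenter off this plane.

\begin{lemma}\label{root}
If $(x,y)\equiv(x',y')$, then some bijection $g:R\to R'$ preserves the colors of the diagonal pairs and arcs of $Y$, carries $x$ to $x'$ and $y$ to $y'$, and carries every point of $\Omega$ to some point of~$\Omega'$.
\end{lemma}

\begin{proof}
We may assume $R\ne\varnothing$. First let $Y\ne K_{3,3}$. We choose a representation $\rho$ of $\cX_R$ in $\mR^3$. If $Y$ is polyhedral, take Mani's polytope; its Gram matrix lies in $\cA(\cX_R)$ because $\cX_R$ is schurian by Theorem~\ref{poly}. For $K_1$, $K_2$, or a cycle, take a point, a segment, or a regular polygon centered at the origin. For $V_8$, take a regular octagon on the cycle formed by the edges that lie in exactly one $4$-cycle. Then \eqref{bary} holds, except for the four diagonals of $V_8$.

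Adjoin the views of the points outside $R$ by Subsection~\ref{sec:add}(b), and let $\cY$ be the restriction to $R$ and these views. Send the view of $v$ to $\sum_{t\in T(v)}w(r(v,t))\rho(t)$, where $w$ is a generic real function on colors. This extends $\rho$ to a representation of~$\cY$. By \eqref{bary}, it is injective on each fiber, except possibly on fibers of views whose underlying sets are diagonals of $V_8$ with equally colored ends. Such a fiber is dominated by a fiber in $R$, since each vertex lies on one diagonal. So $\cY$ is schurian and separable by Theorem~\ref{rep} and Subsection~\ref{sec:add}(c). Identify each point of $R$ with its view. An isomorphism that induces $\varphi$ and takes the views of $x,y$ to those of $x',y'$ restricts to the required~$g$.

Now let $Y=K_{3,3}$, so that each $T(v)$ is a vertex or an edge. By \eqref{bf}, there is a bijection $p\mapsto p'$ from $T(x)$ to $T(x')$ that preserves the colors to $x$ and $y$. For each $p$, the pair $(p,y)$ similarly gives a bijection $T(y)\to T(y')$ that preserves the colors to $p$ and $y$. The latter respects the sides of $K_{3,3}$ relative to $p$, so it does not depend on~$p$. We obtain a color-preserving map on $T(x)\cup T(y)$, a set with at most two points on each side. Enlarging it by \eqref{bf} if necessary, we may assume that it has two points $p,q$ on one side.

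Extend the map to the whole opposite side by \eqref{bf} for the pair $(p,q)$, and send the last vertex to the last vertex. The colors of the remaining arcs are preserved, because the multiset of colors from a vertex to the opposite side depends only on its fiber. Finally, the resulting bijection carries every $v$ to some point, by \eqref{bf} applied to the vertex or edge $T(v)$.
\end{proof}

\subsection{Orientations of a triangle}
A permutation group on at most three points contains all permutations that preserve its orbits, unless it is the cyclic group $C_3$. The next lemma deals with this exception. We write $K^T$ for the group induced by $K$ on $T$.

\begin{lemma}\label{orient}
Let $H$ be a graph with no $K_5$ minor and $T$ a triangle of $H$. Suppose that $C=H-T$ is connected and $N(C)=T$. Let the vertices of $C$ and the arcs not within $T$ be colored, and let $K$ be the group of color-preserving automorphisms that stabilize~$T$. If $K_x^T=C_3$ for some $x\in C$, then $K_y^T=1$ for some $y\in C$.
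\end{lemma}

\begin{proof}
We use induction on $|C|$. Suppose that $K_y^T\ne1$ for all $y\in C$. We shall find an element of $K_x$ that induces a transposition on $T$, which is a contradiction. If $K^T=C_3$, then every $y\in C$ is joined in the same way to all vertices of $T$. A transposition of $T$, extended by the identity, then lies in $K$. So $K^T=\sym(T)$.

In Tutte's decomposition of $H$, the triangle $T$ lies in a unique $3$-connected component, in which it is nonseparating. As long as this graph has a branching triple, it has a leaf disjoint from $T$ by Lemma~\ref{nested}. Delete all such leaves, make their neighborhoods cliques, and repeat. By Lemma~\ref{wagner}, we end with a $K$-invariant set $R_0\supsetneq T$ whose torso is polyhedral, with $T$ as a face. The neighborhoods of the components of $H-R_0$ are cliques of size at most $3$ in this torso, and making them cliques in $H$ creates no $K_5$ minor.

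An automorphism of the torso that fixes $T$ pointwise is trivial. So $K$ acts on Mani's polytope as $\sym(T)$, fixing pointwise the axis through the center of~$T$. Put $J=\{x\}$ if $x\in R_0$. Otherwise put $J=N(D)$, where $D$ is the component of $H-R_0$ containing $x$. The clique $J$ is invariant under the rotation of order~$3$, so its barycenter lies on the axis. By \eqref{bary}, $J$ is $K$-invariant. It is a single vertex, or a triangle disjoint from $T$ on which $\sym(T)$ acts faithfully.

If $J$ is a vertex, take $k\in K$ inducing a transposition on $T$. Redefine it as the identity on the components of $H-R_0$ with neighborhood $J$. The result lies in~$K_x$.

If $J$ is a triangle, the induction hypothesis applies to $D\cup J$. It gives a color-preserving automorphism $h$ of this piece that fixes $x$ and induces a transposition on~$J$. Take $k\in K$ that agrees with $h$ on $J$. Redefine it as $h$ on $D$ and, if $kD\ne D$, as $kh^{-1}k$ on $k^{-1}D$. The result lies in $K_x$ and induces a transposition on~$T$.
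\end{proof}

\subsection{Proof of Theorem~\ref{tech}}
We use induction on $|\Omega|$. Let $C$ be a component of $X-R$ and $T=N(C)$, and let $C'$, $T'$ be such sets in $X'$. A \emph{piece isomorphism} is a bijection $C\cup T\to C'\cup T'$ that takes $C$ to $C'$ and preserves the colors of the diagonal pairs in $C$ and of the arcs with an end in $C$. Let $K$ be the group of piece isomorphisms from $C$ to itself, for $\varphi=\mathrm{id}$.

\smallskip
\textbf{Claim 1.} \emph{Let $x\in C$, $y\in C\cup T$, and $(x,y)\equiv(x',y')$. Then some piece isomorphism $h:C\to C(x')$ takes $(x,y)$ to $(x',y')$, and $h|_T$ carries every point of $C$ to some point of $C(x')$.}

Call $t\in T$ \emph{marked} if, for some $v\in C$, the color $r(v,t)$ differs from the other colors from $v$ to $T$. For any $v\in C$, the color $r(v,t)$ determines whether $t$ is marked. Since $|T|\le3$, it follows that all unmarked vertices of $T$ have the same color from~$v$. This color depends only on the fiber of $v$.

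For every basis relation $s$ with $|vs\cap T(v)|=1$, consider the map that sends $v$ to the pair $(C(v),t)$, where $vs\cap T(v)=\{t\}$. Adjoin the values of these maps by Subsection~\ref{sec:add}(b). A component together with its pairs is a class of a parabolic. Restricting to this class, we obtain a coherent configuration on $C\cup T_0$, where $T_0$ is the set of marked vertices. We also obtain an algebraic isomorphism to the corresponding configuration for $C(x')$. For $v\in C$ and $t\in T_0$, the old and new colors of $(v,t)$ determine each other.

The graph $X[C\cup T_0]$ with $T_0$ made a clique is a graph in this configuration. By the definition of a core, it has no $K_5$ minor and has fewer vertices than~$X$. Apply the induction hypothesis to $(x,y)$, or to $(x,x)$ if $y$ is unmarked. Extend the resulting map to the unmarked vertices by any bijection, with $y\mapsto y'$ in the latter case. This gives~$h$.

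It remains to check the last assertion. If $|T_0|\le1$, the view of a point of $C$ is determined by its fiber, and there is nothing to prove. Otherwise $h$ preserves the new color of a pair of distinct marked vertices. Then \eqref{bf} for this pair gives the required point, since the color to a third vertex of $T$ is forced. This proves Claim~1.

\smallskip
\textbf{Claim 2.} \emph{Let $y\in C$ with $K_y^T\ne C_3$, and let $g$ carry $y$ to $y'$. Then $g|_T$ extends to a piece isomorphism taking $y$ to $y'$.}

By Claim~1, there is a piece isomorphism $h$ with $hy=y'$. For each $t\in T$ there is also one taking $(y,t)$ to $(y',gt)$. So $h^{-1}g|_T$ preserves the orbits of $K_y^T$, and hence belongs to this group. This proves Claim~2.

\smallskip
Let $g$ be any bijection given by Lemma~\ref{root}. We show that it extends to a bijection $F:\Omega\to\Omega'$ that preserves the required colors. By Lemma~\ref{orient}, each component contains a point $y$ with $K_y^T\ne C_3$. By Claim~1, the whole fiber $\Delta$ of $y$ has this property. All views in $\Delta$ and $\Delta'$ occur equally often, so there is a bijection $\Delta\to\Delta'$ such that $g$ carries each point to its image. All components meeting $\Delta$ or $\Delta'$ do so in the same number of points. So this bijection defines a regular bipartite multigraph on these components, and the multigraph has a perfect matching. By Claim~2, $g$ extends to each matched pair of components. Doing this for one fiber $\Delta$ in each family of components with common fibers, we obtain $F$.

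Moreover, $F$ can be made to agree with any given piece isomorphism $h:C\to C'$ that extends $g|_T$. Redefine $F$ as $h$ on $C$ and, if $FC\ne C'$, as $Fh^{-1}F$ on $F^{-1}C'$. This can be done successively for two different components with different targets.

Suppose first that $\alpha$ and $\beta$ do not lie in the same component of $X-R$. If $\alpha\notin R$ and $K_\alpha^T=C_3$, choose $x\in C(\alpha)$ with $K_x^T=1$ by Lemma~\ref{orient}. Otherwise put $x=\alpha$. Choose $y$ for $\beta$ in the same way. Two applications of \eqref{bf} give $x',y'$ with
$$
(\alpha,x)\equiv(\alpha',x'),\qquad(x,y)\equiv(x',y'),\qquad(y,\beta)\equiv(y',\beta').
$$
Take $g$ from Lemma~\ref{root} for $(x,y)$. If $\alpha\in R$, then $g\alpha=\alpha'$. If $\alpha\notin R$, then $g|_{T(\alpha)}$ extends to a piece isomorphism taking $\alpha$ to $\alpha'$. For $x=\alpha$ this is Claim~2. For $x\ne\alpha$, Claim~1 gives a piece isomorphism taking $(\alpha,x)$ to $(\alpha',x')$, and it agrees with $g$ on $T(\alpha)$ by Claim~2 and the equality $K_x^T=1$. The same holds for $\beta$. So $F$ can be chosen to take $(\alpha,\beta)$ to $(\alpha',\beta')$.

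Finally, let $\alpha,\beta\in C$, and take $h$ from Claim~1 for this pair. It suffices to find $g$ as in Lemma~\ref{root} that agrees with $h$ on $T$. If no vertex of $T$ is marked, take $g$ carrying $\alpha$ to $\alpha'$, and redefine $h$ on $T$ to agree with it. Otherwise choose $x\in C$ and $t_1\in T$ such that $r(x,t_1)$ occurs only once among the colors from $x$ to $T$. Choose $t_2\in T$, different from $t_1$ if $|T|>1$. By Claim~1, $h|_T$ carries $x$ to some $x'$. Lemma~\ref{root} for $(x,t_2)\equiv(x',ht_2)$ gives a map $g$ with $gT=hT$ that agrees with $h$ on $t_1$ and $t_2$, and hence on~$T$. \qed

\section{A non-schurian graph with no $K_7$ minor}\label{sec:example}

The example is a variant of the construction in~\cite{CFI}. Let $a,b,c,d,e$ be variables over $\mathbb F_2$. The vertex set of $X$ consists of nine blocks of assignments. There is a block of size $2$ for each variable. The other four blocks have size $4$. They consist of the assignments to $(a,b)$, to $(c,d)$, to $(a,c,e)$ with $a+c+e=0$, and to $(b,d,e)$ with $b+d+e=0$. Each vertex of these four blocks is joined to its restrictions to single variables.

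\begin{proposition}
The graph $X$ is not schurian and has no $K_7$ minor.
\end{proposition}

\begin{proof}
Color a pair of vertices by their blocks and by their difference on the common variables. Two distinct blocks share at most one variable, and any two variables of a block are independent on it. It follows that this coloring is a coherent configuration, in which $X$ is a graph. So all pairs $(u,v)$ with $u$ in the block $(a,b)$ and $v$ in the block $(c,d)$ have the same color in $\WL(X)$. Such a pair is joined by exactly two paths of length $4$. Their midpoints have a common neighbor if and only if $a+b+c+d=0$ for the values given by $u$ and $v$. So these pairs do not lie in one orbit of $\aut(X)$.

Suppress the eight vertices of degree $2$, which does not affect $K_7$ minors. There remain $32$ edges, eight pairwise nonadjacent vertices of degree~$3$, and ten vertices of degree $4$. The edges among the latter form two disjoint copies of $K_{2,2}$. The branch sets of a $K_7$ minor may be assumed to cover all $18$ vertices, and then need $21+11=32$ edges. So each branch set induces a tree, and any two are joined by exactly one edge.

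Thus each branch set has six outgoing edges. It consists of two vertices of degree $4$, or of one vertex of degree $4$ and two of degree~$3$. There are four sets of the second kind and hence three of the first. Two of these three lie in the same $K_{2,2}$ and are joined by two edges, a contradiction.
\end{proof}

\end{document}
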